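# Sharp sampling thresholds for discriminating GARCH from its diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines how finely a GARCH-type process must be observed to be distinguishable from its diffusion limit. The process runs for $n$ steps on a fixed time horizon, and one observation is made every $k$ steps. For the multiplicative GARCH model, the two laws of the data merge in total variation if and only if $k/n^{1/3}\to\infty$ when single returns are recorded, and if and only if $k/n^{1/7}\to\infty$ when prices are recorded. The previously known condition was $k/n^{1/2}\to\infty$. For general symmetric news impact curves, the threshold is determined by a Hermite rank. Below it, a test based on local comparisons of realized volatilities is consistent. On sign-symmetric parameter sets, the same thresholds are sharp for asymptotic equivalence in Le Cam's sense.

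## 1 Introduction

Volatility is classically modeled either by recursions in discrete time or by diffusions. The first tradition goes back to Engle (1982) and Bollerslev (1986), with logarithmic versions by Geweke (1986) and Nelson (1991). Since Nelson (1990), the two have been linked by weak convergence. Consider a log-price $X$ with log-variance $h$ given by

$$X_{i/n}-X_{(i-1)/n}=n^{-1/2}e^{h_{i-1}/2}\varepsilon_i,\qquad h_i=h_{i-1}+n^{-1}b(h_{i-1})+n^{-1/2}g(\varepsilon_i),\tag{G}$$

for $i=1,\dots,n$. The $\varepsilon_i$ are i.i.d. standard normal and the news impact curve $g$ is even and centered. The multiplicative GARCH model has $b(h)=\beta_0+\beta_1h$ and $g(x)=\beta_2(\log x^2-E\log\varepsilon_1^2)$. The weak limit of (G) is

$$dX_t=e^{h_t/2}\,dW_t,\qquad dh_t=b(h_t)\,dt+\beta\,dB_t,\qquad \beta^2=Eg(\varepsilon_1)^2,\tag{D}$$

with independent Brownian motions $W$ and $B$.

Whether the two models are interchangeable for inference is a more delicate matter. Wang (2002) showed that they are not asymptotically equivalent in Le Cam's sense when every return is observed. Brown, Wang and Zhao (2003) proved that equivalence is restored for the multiplicative model if only every $k$th return is kept and $k/\sqrt n\to\infty$. Konakov, Mammen and Woerner (2014) study subsampled Markov chains whose full state is observed, and Buchmann and Müller (2012) study GARCH limits with jumps. To our knowledge, the range between the basic frequency and the square root has remained open.

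To state the problem, split the steps into $m=\lfloor n/k\rfloor$ blocks of length $k=k_n$ and observe

$$R_j=\sqrt{n/l}\,\big(X_{((j-1)k+l)/n}-X_{(j-1)k/n}\big),\qquad j=1,\dots,m.$$

We speak of *singled-out* returns if $l=1$ and of *aggregated* returns if $l=k$. The latter amounts to recording the price every $k$ steps. Let $P_n^G$ and $P_n^D$ be the laws of $(R_j)$, and let $\|\cdot\|$ denote total variation distance. We ask two questions.

**(i)** For which $k$ can a test discriminate $P_n^G$ from $P_n^D$?

**(ii)** For which $k$ are the two statistical experiments asymptotically equivalent?

Let $H_q$ be the Hermite polynomials and put $\gamma_q=E[g(\varepsilon_1)H_q(\varepsilon_1)]$. Call $r=\min\{q>2:\gamma_q\ne0\}$ the *rank* of $g$. We prove

$$\|P_n^G-P_n^D\|\to0\quad\Longleftrightarrow\quad\rho_n:=\Big(\frac{n}{k^3\,l^{2r-4}}\Big)^{1/4}\to0.\tag{1.1}$$

The threshold for $k$ is thus $n^{1/3}$ for singled-out and $n^{1/(2r-1)}$ for aggregated returns. The multiplicative model has $r=4$.

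Our approach builds on the volatility change-point analysis of Bibinger, Jirak and Vetter (2017). They compare realized volatilities on neighboring windows to detect local changes, and they use a quartic polynomial of neighboring returns that is centered at every constant volatility level. We obtain our test by correlating statistics of these two kinds.

Their lower bound for global changes shows that independent centered perturbations of the volatility of size $\vartheta$ cost only $O(m\vartheta^4)$ in Kullback–Leibler divergence. We use this observation constructively. We add an artificial perturbation whose size is a small multiple of $m^{-1/4}$ and let it absorb the difference between (G) and (D). The scale $m^{-1/4}$ and the special role of quadratic news impact are known from the filtering theory of Nelson and Foster (1994). Our construction is an approximate version of the intertwining of Markov kernels in Rogers and Pitman (1981) and Diaconis and Fill (1990).

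Section 2 explains the origin of the square-root condition. Section 3 constructs the test. Section 4 shows that its range cannot be extended and addresses question (ii). The proofs are collected in the Appendix.

## 2 The square-root barrier in a model with observed volatility

**Assumption 2.1.** For a constant $K\geq1$:

1. $Eg(\varepsilon_1)=0$, and $|g(x)-g(y)|\le K\big(|\log|x/y||+|x^2-y^2|\big)$ for all $x,y\ne0$.
2. $|\gamma_2|\ge1/K$, and the rank $r$ is finite.
3. The start value $h_0$ is deterministic, $|h_0|\le K$, $|b(0)|\le K$, and $b$ is $K$-Lipschitz.

By the first condition, $g$ is even and $|g(x)|\le C(1+x^2+|\log|x||)$. Hence $g(\varepsilon_1)$ has a finite exponential moment and $r\in\{4,6,\dots\}$. For centered $\log x^2$ one has $\gamma_2=2$ and $\gamma_4=-4$. Centered $|x|$, as in symmetric EGARCH, also has rank four.

Throughout, $\tau=\sqrt{k/n}$. Suppose for now that $b=0$ and $\tau\to0$, and write $h_{(j)}$ for the log-variance at the end of block $j$. In both models,

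$$R_j=e^{h_{(j-1)}/2}Z_j,\qquad h_{(j)}=h_{(j-1)}+\zeta_j,\tag{2.1}$$

with i.i.d. pairs $(Z_j,\zeta_j)$. Let $S_j$ be the standard normal variable obtained from $Z_j$ by freezing the volatility at the start of the block. Burkholder's inequality and a Taylor expansion give, for every fixed $p\ge1$,

$$\|Z_j-S_j\|_p+\|\zeta_j\|_p=O(\tau),\qquad Ee^{\pm p\zeta_j}=1+O(\tau^2),\qquad EZ_j^2=1+O(\tau^2).\tag{2.2}$$

Under (D), $\zeta_j$ is independent of $S_j$. Under (G), Mehler's formula yields

$$E[\zeta_j\mid S_j]=\frac{\gamma_2}{2\sqrt n}H_2(S_j)+\tau^{3/2}\rho_n\sum_{q\ge r}\frac{\gamma_q}{q!}\,l^{(r-q)/2}H_q(S_j).\tag{2.3}$$

If the $h_{(j)}$ were recorded, one could compute $\sum_j(Z_j^2-1)\zeta_j$. This sum has bounded variance in both models. Its mean is $O(1)$ under (D) and $m\gamma_2/\sqrt n+O(1)$ under (G), so it separates the models whenever $k=o(\sqrt n)$.

No argument that reveals the volatility at the sampling times can therefore pass the square root. When the volatility is latent, the first term in (2.3) turns out to be invisible as soon as $k\to\infty$, and the second term decides.

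## 3 A test of the diffusion against the GARCH alternative

### 3.1 Construction and behavior without drift

Bibinger, Jirak and Vetter use the polynomial $(x^2-y^2)^2-\frac23(x^4+y^4)$, which equals $\frac13\operatorname{Re}(x+\mathrm iy)^4$. We extend it to

$$Q_r(x,y,z)=\operatorname{Re}\big(x+\mathrm i(y+z)/\sqrt2\big)^r.$$

The third argument prevents a cancellation when $r$ is not a multiple of four.

Put $N=\lceil1/\tau\rceil$ and form $M=\lfloor m/(5N)\rfloor$ disjoint windows of $5N$ consecutive observations. In window $w$, let $RV_w^-$ and $RV_w^+$ be the means of $R_j^2$ over the first and the last $N$ observations. Split the middle $3N$ observations into consecutive triples, and let $\bar Q_w$ be the mean of $Q_r$ over these triples. The test statistic is

$$T_n=\frac{1}{\tau^{3/2}M}\sum_{w=1}^M\bar Q_w\,(RV_w^+-RV_w^-).$$

**Theorem 3.1.** *Grant Assumption 2.1, with $b=0$ and $\tau\to0$. Then*

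$$T_n=\big(\gamma^*\rho_n+O(\tau^{1/2})\big)\,\Omega_n+\Xi_n,$$

*where $\gamma^*=0$ under (D) and $\gamma^*=(1+2(-1/2)^{r/2})\gamma_r\ne0$ under (G). The $O$-term is deterministic, $\Omega_n>0$, $E\Xi_n=0$, and $E\Omega_n^2+E\Omega_n^{-1}+E\Xi_n^2=O(1)$.*

### 3.2 The test in the presence of a volatility drift

For later use we allow unequal blocks. A *design of order $k$* consists of integers $0=t_0<\dots<t_m\le n$ with $k_j=t_j-t_{j-1}\in[k,2k]$. The observation $R_j$ is the normalized sum of the first $l_j$ returns of block $j$, where either $l_j=1$ for all $j$ or $l_j=k_j$ for all $j$.

Fix $A\ge K$. For $j>N$, let $\hat h_j$ be the logarithm of the mean of $R_{j-N}^2,\dots,R_{j-1}^2$, clipped to $[-A,A]$. For $j\le N$, let $\hat h_j=h_0$. Put $\hat b_j=b(\hat h_j)$. The recursion

$$R_j=\exp\Big(\frac1{2n}\sum_{i<j}k_i\hat b_i\Big)R_j^0$$

defines a bijection $\Psi_A:(R_j^0)\mapsto(R_j)$. It is the same for both models and does not depend on $g$.

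**Proposition 3.2.** *Grant Assumption 2.1 and consider a design of order $k$ with $k\to\infty$ and $k\le n^{2/5}$. In either model, let $P_n$ be the law of the data and $P_n^0$ the law obtained with $b$ replaced by zero. Then*

$$\lim_{A\to\infty}\limsup_{n\to\infty}\|P_n-P_n^0\circ\Psi_A^{-1}\|=0,$$

*uniformly over all specifications with the same $K$.*

**Corollary 3.3.** *Grant Assumption 2.1. If $\rho_n\to\infty$, then $\|P_n^G-P_n^D\|\to1$. If $\limsup\rho_n>0$, then $\limsup\|P_n^G-P_n^D\|>0$. Both statements remain true if $P_n^D$ is replaced by the law of (G) with curve $-g$.*

## 4 Asymptotic optimality results

### 4.1 Indistinguishability above the threshold

The main result shows that no test has nontrivial power once $\rho_n\to0$. Together with Corollary 3.3, it proves (1.1).

**Theorem 4.1.** *Fix $K$ and $r$. If $\rho_n\to0$, then $\|P_n^G-P_n^D\|\to0$, uniformly over all $(g,b,h_0)$ that satisfy Assumption 2.1 with constant $K$ and have rank at least $r$.*

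### 4.2 Asymptotic equivalence of the experiments

Let $\Delta_n$ be the Le Cam distance between the multiplicative GARCH experiment and its diffusion limit, with fixed $h_0$ and parameter set

$$\{(\beta_0,\beta_1,\beta_2):\ |\beta_0|\le K,\ |\beta_1|\le K,\ 1/K\le|\beta_2|\le K\}.$$

**Corollary 4.2.** *For singled-out returns, $\Delta_n\to0$ if and only if $k/n^{1/3}\to\infty$. For aggregated returns, $\Delta_n\to0$ if and only if $k/n^{1/7}\to\infty$.*

**Remark 4.3.** The necessity in Corollary 4.2 uses both signs of $\beta_2$. If only $\beta_2>0$ is allowed, the thresholds remain sufficient for equivalence and remain sharp in total variation. We do not decide whether a randomization could lower them in that case. Leverage, a price drift, non-Gaussian innovations and uniformity as $\beta_2\to0$ are also not covered.

## Appendix A. Proof of Theorem 3.1

By homogeneity and (2.1), the $w$th summand of $T_n$ equals $\omega_wF_w$. Here $\omega_w$ is the value of $e^{(r/2+1)h}$ at the start of the window. The $F_w$ are i.i.d., and each is independent of the earlier windows. We compute the moments of $F_1$, taking $h_0=0$.

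Normalized by the volatility at its start, a triple contributes a copy of

$$Q^\circ=Q_r\big(Z_1,e^{\zeta_1/2}Z_2,e^{(\zeta_1+\zeta_2)/2}Z_3\big).$$

By (2.2), $Q^\circ$ differs from $Q^S=Q_r(S_1,S_2,S_3)$ by $O(\tau)$ in every $L^p$. The formula $H_r(x)=E(x+\mathrm i\varepsilon_1)^r$ gives

$$E[Q^S\mid S_1]=H_r(S_1),\qquad E[Q^S\mid S_j]=(-1/2)^{r/2}H_r(S_j)\quad(j=2,3).$$

In particular $EQ^S=0$ and $EQ^\circ=O(\tau)$.

Burkholder's inequality now yields $\|\bar Q_1\|_4=O(N^{-1/2}+\tau)$ and $\|RV_1^\pm-1\|_4=O(N^{-1/2}+\tau\sqrt N)$. Hence $\|F_1\|_2=O(\tau)$.

For the mean, let $Q$ be the contribution of any triple. Let $R_-$ and $R_+$ be any observations in the first and last part of the window. Factorize the expectations over blocks. Each of the $O(N)$ blocks not involved contributes a factor $1+O(\tau^2)$, and the block of $R_\pm$ contributes $1+O(\tau)$. Therefore

$$E[QR_+^2]=(1+O(\tau))\,E[Q^\circ e^{\zeta_1+\zeta_2+\zeta_3}],\qquad E[QR_-^2]=(1+O(\tau))\,EQ^\circ.$$

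Both expectations on the right are $O(\tau)$. By (2.3), it follows that

$$EF_1=E[Q^S(\zeta_1+\zeta_2+\zeta_3)]+O(\tau^2)=\gamma^*\rho_n\tau^{3/2}+O(\tau^2).$$

Put $\Omega_n=M^{-1}\sum_w\omega_w$ and $\Xi_n=\tau^{-3/2}M^{-1}\sum_w\omega_w(F_w-EF_1)$. The bounds on $\Omega_n$ follow from (2.2) and Jensen's inequality. The summands of $\Xi_n$ are martingale differences and $M\asymp1/\tau$, so $E\Xi_n^2=O(\tau^{-3}M^{-1}\tau^2)=O(1)$. ∎

## Appendix B. Proofs of Section 3.2

**Proof of Proposition 3.2.** In both models $E\sup|h|^4\le C$, by Doob's and Gronwall's inequalities. On $\{|h_{(j-1)}|\le A\}$, the variable $R_j^2e^{-h_{(j-1)}}$ has conditional mean $1+o(1)$ and bounded conditional variance. Moreover $N\to\infty$, while $N$ blocks last for a time $O(\tau)$. Hence, uniformly in $j$ and in the time point within block $j$,

$$b(h)-\hat b_j\to0\quad\text{in probability on }\{\sup|h|\le A\}.\tag{B.1}$$

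*The diffusion.* Replace the drift on block $j$ by $\hat b_j$. By Girsanov's theorem and (B.1), this costs $o(1)+O(A^{-2})$ in Kullback–Leibler divergence. Next, apply the drift of each block as a single jump at its end. Given $B$ and the past data, this changes the variance of the Gaussian variable $R_j$ by a factor $1+O(k/n)$. The total cost is $O(mk^2/n^2)\to0$, and the resulting law is $P_n^0\circ\Psi_A^{-1}$.

*The GARCH model.* Constants may now depend on $A$. Put $x_i=e^{h_{i-1}/2}\varepsilon_i$. Consider a second system with $h_0'=h_0$ and, in block $j$,

$$x_i'=e^{h'_{i-1}/2}\varepsilon_i',\qquad h_i'=h_{i-1}'+n^{-1/2}g(\varepsilon_i')+n^{-1}k_j\hat b_j'\,\mathbf 1\{i=t_j\},$$

where $\hat b_j'$ is computed from its own observations. For i.i.d. standard normal $\varepsilon_i'$, these observations have law $P_n^0\circ\Psi_A^{-1}$.

We couple the systems by $\varepsilon_i'=e^{s_i}\varepsilon_i+\mu_i$. Write $D_i=h_i-h_i'$ and call $i=t_{j-1}+l_j$ a *matching step*. At a matching step, set

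$$s_i=D_{i-1}/2,\qquad M_i=\sum_{t_{j-1}<i'<i}(x_{i'}-x_{i'}'),\qquad\mu_i=e^{-h'_{i-1}/2}M_i.$$

This makes the two $j$th observations equal. At all other steps, set $s_i=\operatorname{sign}(\gamma_2)D_{i-1}/2$ and $M_i=\mu_i=0$.

Fix a small $\kappa>0$; the constants $C$ below do not depend on it. Let $\sigma$ be the first $i$ with $|h_i|>A$, $|D_i|>\kappa$ or $|M_{i+1}|>e^{-A}$. For $i>\sigma$, put $\varepsilon_i'=\varepsilon_i$. Define $\Sigma=\sum_iE[D_i^2;\,i\le\sigma]$.

Up to $\sigma$, the summands of $M_i$ are martingale differences with conditional variances at most $CD_{i'-1}^2$. Thus $\sum_iE[M_i^2;\,i-1\le\sigma]\le C\Sigma$. Given the past, $\varepsilon_i'$ is $N(\mu_i,e^{2s_i})$ for $i\le\sigma$. So the divergence of $(\varepsilon_i')$ from an i.i.d. standard normal sequence is at most $C\Sigma$. Also

$$P(\sigma<t_m)\le P(\max|h_i|>A)+C\kappa^{-2}\Sigma.$$

By Pinsker's inequality, it remains to show that $\Sigma\to0$.

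Put $\bar D_i=D_i-(i-t_{j-1})\hat b_j/n$ for $t_{j-1}\le i<t_j$, so that $|D_i-\bar D_i|\le Ck/n$. For $i\le\sigma$ in block $j$,

$$\bar D_i=\bar D_{i-1}+n^{-1/2}\big(g(\varepsilon_i)-g(\varepsilon_i')\big)+n^{-1}e_i,\qquad e_i=b(h_{i-1})-\hat b_j.$$

For $|s|\le\kappa$ and $|\mu|\le1$,

$$Eg(e^s\varepsilon_1+\mu)=\gamma_2s+O(s^2+\mu^2),\qquad E\big(g(e^s\varepsilon_1+\mu)-g(\varepsilon_1)\big)^2\le C(s^2+|\mu|).$$

The first bound follows by differentiating the normal density. The second follows from Assumption 2.1 and $E\log^2|1+\mu/\varepsilon_1|\le C|\mu|$.

Now use $|\mu|/n\le\kappa\mu^2n^{-1/2}+\kappa^{-1}n^{-3/2}$. On $\{i\le\sigma\}$, we obtain

$$E[\bar D_i^2\mid\text{past}]\le\Big(1-\frac{\nu_i}{\sqrt n}\Big)\bar D_{i-1}^2+C\Big(\frac{k^2}{n^{5/2}}+\frac{e_i^2}{n^{3/2}}+\frac{\kappa\mu_i^2}{\sqrt n}+\frac{\mathbf 1\{i\text{ matching}\}}{\kappa n^{3/2}}\Big).$$

Here $\nu_i=-C$ at matching steps and $\nu_i=|\gamma_2|/2$ otherwise. There is one matching step per block and $k\to\infty$. Hence any product of $p$ consecutive factors $1-\nu_i/\sqrt n$ is at most $2e^{-p/(C\sqrt n)}$. Iterating and summing gives

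$$\Sigma\le C\Big(\frac{k^2}n+\frac1n\sum_iE[e_i^2;\,i\le\sigma]+\kappa\Sigma+\frac1{\kappa k}\Big).$$

Choose $\kappa$ with $C\kappa\le1/2$. Then (B.1) and bounded convergence give $\Sigma\to0$. ∎

**Proof of Corollary 3.3.** Pass to a subsequence with $\rho_n\to\rho\in(0,\infty]$, so that $k=O(n^{1/3})$. We may assume $k\to\infty$. This is automatic if $\rho<\infty$. If $\rho=\infty$, replace $k$ by a slowly growing multiple, which only discards information. Since $\Psi_A$ is a bijection common to the laws being compared, Proposition 3.2 reduces the claim to $b=0$.

If $\rho=\infty$, Theorem 3.1 shows that $\operatorname{sign}(\gamma_r)T_n/\sqrt{\rho_n}$ tends in probability to $+\infty$ under (G). It tends to $0$ under (D), and to $-\infty$ under (G) with curve $-g$.

If $\rho<\infty$, then $T_n$ is bounded in $L^2$ under all three laws, and its three means stay apart. Conclude with the inequality

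$$|E_PT-E_{P'}T|^2\le2\|P-P'\|\,(E_PT^2+E_{P'}T^2).\qquad∎$$

## Appendix C. Proofs of Section 4

We first reduce Theorem 4.1 to Propositions C.1 and C.2. Let $\tau\to0$, $m\le\tau^{-2}$ and $\tau_j\asymp\tau$. Call independent pairs $(Z_j,\zeta_j)_{j\le m}$ *admissible* if each $Z_j$ is exactly standard normal and the following conditions hold uniformly in $j$.

- **(C1)** $|\zeta_j|\le C\tau\log^2(1/\tau)$, and $\|\zeta_j\|_p=O(\tau)$ for every $p$.
- **(C2)** $E\zeta_j=o(\tau^2)$ and $E\zeta_j^2=\tau_j^2+o(\tau^3)$.
- **(C3)** $\|E[\zeta_j\mid Z_j]-c_0H_2(Z_j)\|_2=o(\tau^{3/2})$ for some $c_0=o(\tau)$ not depending on $j$.
- **(C4)** $\|E[(\zeta_j/\tau_j)^p\mid Z_j]-E\varepsilon_1^p\|_2\to0$ for $p=2,3,4$.

**Proposition C.1.** *For two admissible arrays with the same $(\tau_j)$ and $h_0$, the total variation distance between the laws of the observations (2.1) tends to zero.*

**Proposition C.2.** *Let $b=0$ and $\rho_n\to0$. Consider a design of order $k$, with $k\le n^{2/5}$ for singled-out and $k\le n^{1/6}$ for aggregated returns. In either model, the laws of the pairs $(Z_j,\zeta_j)$ are uniformly within Hellinger distance $o(\tau)$ of those of an admissible array with $\tau_j^2=\beta^2k_j/n$.*

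**Proof of Theorem 4.1.** Any block of length at least $k'$ can be cut into blocks with lengths in $[k',2k']$, and the original data are a function of the refined data. We may therefore assume the upper bounds on $k$ in Proposition C.2. The condition $\rho_n\to0$ persists, and it implies $k\to\infty$.

Proposition 3.2 reduces the claim to $b=0$. Squared Hellinger distances are subadditive over independent blocks, so Proposition C.2 replaces both models by admissible arrays at a cost $m\,o(\tau^2)\to0$. Proposition C.1 completes the proof. All estimates depend on the specification only through $K$ and $r$. ∎

**Proof of Corollary 4.2.** The Le Cam distance is at most the supremum of the total variation distances, so sufficiency follows from Theorem 4.1 with $r=4$.

The parameters $\beta_2$ and $-\beta_2$ give the same diffusion. By the triangle inequality, $\Delta_n$ is thus at least half the distance between the two corresponding GARCH laws. Corollary 3.3 gives necessity. ∎

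**Proof of Proposition C.1.** We compare each admissible array with a common reference law. Change the signs of all $\zeta_j$ and of $c_0$, so that $h_{(j-1)}=h_{(j)}+\zeta_j$. Fix a small $\delta>0$ and put

$$c=\delta\tau,\quad v=2(c-c_0),\quad\lambda_j^2=\tau_j^2-2c^2,\quad\theta_j=\frac v{v+\lambda_j^2},\quad a=\frac\tau{\sqrt v}.$$

Constants in $O(\cdot)$ do not depend on $\delta$ or $j$. Bounds hold for $n\ge n_0(\delta)$, and $o(\cdot)$ refers to fixed $\delta$. Note that $v\sim2\delta\tau$, that $\max(c,v,\tau)\le a^2$, and that $1-\theta_j\asymp a^2$.

*Step 1: the artificial perturbation.* Take $u_m\sim N(0,v)$ and standard normal $\eta_j$, independent of each other and of the array. Going backwards from $j=m$ to $j=1$, define

$$w_j=u_j+\zeta_j,\qquad Y_j=e^{w_j/2}Z_j,\qquad d_j=w_j-cH_2(Y_j),$$

$$u_{j-1}=\theta_jd_j+\sqrt{\theta_j}\,\lambda_j\eta_j,\qquad \nu_j=d_j-u_{j-1}.$$

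With $h_j^*=h_{(j)}-u_j$, these definitions give

$$R_j=e^{h_j^*/2}Y_j,\qquad h_j^*=h_0-u_0-\sum_{i\le j}\big(cH_2(Y_i)+\nu_i\big).\tag{C.1}$$

Let $\mathcal K_j$ be the Kullback–Leibler divergence of the law of $(u_j,(Y_i,\nu_i)_{i>j})$ from the centered Gaussian product law with variances $v$, $1$ and $\lambda_i^2$, respectively. Then $\mathcal K_m=0$. We shall prove that

$$\mathcal K_0=O(\delta).\tag{C.2}$$

This suffices. By (C.1), the data are the same function of $(u_0,(Y_i,\nu_i)_{i\le m})$ for both arrays. The two reference laws differ only in the variance $v$ of $u_0$, and the ratio of these variances tends to one. By Pinsker's inequality, the upper limit of the total variation distance is $O(\sqrt\delta)$, and $\delta$ is arbitrary.

*Step 2: an entropy inequality.* Write $\varphi_v$ for the $N(0,v)$ density. Let $p_j$ be the density that $(Y_j,d_j)$ would have if $u_j$ were $N(0,v)$, and let $q_j(y,d)=\varphi_1(y)\varphi_{v+\lambda_j^2}(d)$.

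The passage from $u_j$ to $(Y_j,d_j)$ is a Markov kernel, so it does not increase the divergence. Replacing the reference factor $p_j$ by $q_j$ then adds

$$\ell_j=E\log\frac{p_j}{q_j}(Y_j,d_j).$$

The passage from $d_j$ to $(u_{j-1},\nu_j)$ is another Markov kernel. It maps $N(0,v+\lambda_j^2)$ to $N(0,v)\otimes N(0,\lambda_j^2)$. Hence $\mathcal K_{j-1}\le\mathcal K_j+\ell_j$, and (C.2) follows once we show that $\ell_j\le C\delta\tau^2$.

From now on we mostly drop the index $j$. Put $f(w\mid z)=E[\varphi_v(w-\zeta)\mid Z=z]$. A change of variables gives

$$2\ell_j=E[Y^2-Z^2-w]+2E\log f(w\mid Z)-2E\log\varphi_{v+\lambda^2}(d).\tag{C.3}$$

*Step 3: moments of the perturbation.* With $U_j=u_j/\sqrt v$, we claim that for every integer $p\ge1$,

$$E|U_j|^p+Ee^{pu_j}=O(1),\qquad EH_p(U_j)=O(a).\tag{C.4}$$

Since $d_j\le u_j+\zeta_j+c$, we have $u_j\le\bar u_j$, where $\bar u_m=u_m$ and

$$\bar u_{j-1}=\theta_j(\bar u_j+\zeta_j+c)+\sqrt{\theta_j}\,\lambda_j\eta_j.$$

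Here $E\bar u_j=O(c/a^2)=O(\delta^2)\le1/2$. By (C1), $\bar u_j-E\bar u_j$ is sub-Gaussian with variance proxy $O(v\log^4(1/\tau))$. So $E[e^{pu_j};\,u_j>1]$ vanishes faster than any power of $\tau$. This bounds the exponential moments and makes the event $\{u>1\}$ negligible in the remainder of this step.

The increment $\Delta=U_{j-1}-U_j$ satisfies

$$\sqrt v\,\Delta=-(1-\theta)u+\theta\zeta-\theta c\,(e^{u+\zeta}Z^2-1)+\sqrt\theta\,\lambda\eta.$$

We have $\varrho:=E[e^\zeta Z^2]=1+O(\tau)$. By (C2) and (C3),

$$\operatorname{Var}(\zeta-cZ^2)=\lambda^2+2cv+o(\tau^{5/2}).$$

On $\{u\le1\}$, the conditional $L^2$-distance between $ce^{u+\zeta}Z^2$ and $cZ^2$ is $O(c(|u|+\tau))$. With $\alpha=\lambda^2/v+c\asymp a^2$, we obtain on this event

$$E[\Delta\mid U]=-(1-\theta)U-\theta c\varrho\,\frac{e^u-1}{\sqrt v}+O(a^3)=-\alpha U+O\big(a^3(1+U^2)\big),$$

$$E[\Delta^2\mid U]=2\alpha+O\big(a^3(1+U^2)\big),\qquad E[|\Delta|^p\mid U]=O\big(a^p(1+|aU|^p)\big).$$

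Use the first expression for the conditional mean, together with $u(e^u-1)\ge0$. For even $p$, the binomial formula and Young's inequality give

$$EU_{j-1}^p\le(1-a^2/C)\,EU_j^p+Ca^2.$$

This proves the moment bounds. Next, Taylor's formula and $H_p''(x)-xH_p'(x)=-pH_p(x)$ give

$$EH_p(U_{j-1})=(1-p\alpha)\,EH_p(U_j)+O(a^3).$$

As $EH_p(U_m)=0$, the claim (C.4) follows. In particular,

$$Eu=O(\tau),\quad y:=Eu^2-v=O(\tau^{3/2}),\quad Eu^3=O(v\tau),\quad\|w\|_8=O(\sqrt v).\tag{C.5}$$

*Step 4: Gaussian approximation of $f$.* Let $\mu$ and $s^2$ be the conditional mean and variance of $\zeta$ given $Z$. Put $\xi=(\zeta-\mu)/\tau$ and $\tilde U=U+a\xi$, and let $\kappa_3,\kappa_4$ be the conditional cumulants of $\xi$. By (C1), (C3) and (C4), the variables $\kappa_3$, $\kappa_4$ and $(s^2-\tau_j^2)/\tau^2$ tend to zero in every $L^p$.

We can write $f(w\mid Z)=\varphi_v(w-\mu)e^{\psi(a)}$, where

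$$\psi(t)=\log E'\exp\big(t\xi'\tilde U-t^2\xi'^2/2\big).$$

Here $E'$ integrates only over $\xi'$, drawn from the conditional law of $\xi$ given $Z$. For a Gaussian $\xi'$ with the same variance, this expression would equal $\varphi_{v+s^2}(w-\mu)$.

In both cases, the fifth derivative of $\psi$ on $[0,1]$ is $O(\log^{20}(1/\tau)(1+|\tilde U|^5))$. In the Gaussian case this follows from the explicit formula. In the other case it follows from (C1), since the derivatives are polynomials in tilted moments of $\xi'\tilde U-t\xi'^2$ and $\xi'^2$. Comparing the two Taylor expansions yields

$$E\log\frac{f(w\mid Z)}{\varphi_{v+s^2}(w-\mu)}=\frac{a^3}6E[\kappa_3H_3(\tilde U)]+\frac{a^4}{24}E[\kappa_4H_4(\tilde U)]+o(a^4).$$

The variable $U$ is independent of $(Z,\xi)$, and $E[\xi\mid Z]=0$. Hence, by (C.4),

$$E[\kappa_3H_3(\tilde U)]=E\kappa_3\,EH_3(U)+O(a^2)=o(a).$$

The right side of the previous display is therefore $o(a^4)=o(\tau^2)$.

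Furthermore,

$$-2E\log\varphi_{v+s^2}(w-\mu)=\log2\pi+E\Big[\log(v+s^2)+1+\frac y{v+s^2}\Big].$$

The bracket has second derivative $O(v^{-2})$ in $s^2$, so replacing $s^2$ by its mean costs $o(\tau^2)$. Put $c_j=E[\zeta H_2(Z)]/2$ and $\omega=c_j-c_0$. By (C2), (C3) and orthogonality,

$$\omega=o(\tau^{3/2}),\qquad Es^2=\tau_j^2-2c_j^2+o(\tau^3).$$

With $V_0=v+\lambda^2$ and $V_1=v+\tau_j^2-2c_j^2$, equation (C.3) becomes

$$2\ell_j=\underbrace{E[Y^2-Z^2-w]}_{\mathrm I}+\underbrace{\log\frac{V_0}{V_1}}_{\mathrm{II}}+\underbrace{\frac{Ed^2-V_0}{V_0}-\frac y{V_1}}_{\mathrm{III}}+o(\tau^2).$$

*Step 5: cancellation.* Write $\simeq$ for equality up to $O(\delta\tau^2)$. We have $E[H_2(Z)w]=2c_j$. By (C1)–(C4), (C.4) and (C.5),

$$E[Z^2w^2]\simeq v+y+\tau_j^2,\qquad E[Z^2w^3]\simeq0,\qquad E[Z^2w^4(1+e^w)]\simeq0.$$

Expanding $Y^2=Z^2e^w$ gives

$$\mathrm I\simeq2c_j+\tfrac12(v+y+\tau_j^2),\qquad E[wH_2(Y)]\simeq2c_j+v+y+\tau_j^2,\qquad EH_2(Y)^2=2+O(\tau).$$

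Also $Ew^2=v+y+\tau_j^2+o(\tau^3)$. Inserting these into $d=w-cH_2(Y)$, we find

$$Ed^2-V_0=(1-2c)y-4c\omega-2c\tau_j^2+O(\delta^2\tau^3).$$

Next we use the relations

$$V_1-V_0=(c+c_j)(v-2\omega),\qquad V_0^{-1}=v^{-1}\big(1-\lambda^2/v+O(a^4)\big),\qquad c/v\to\tfrac12,\qquad c_j/v\to0.$$

They yield

$$\mathrm{II}\simeq-(c+c_j)+\frac{\tau_j^2}2+\frac{2\omega(c+c_0)}v,$$

$$\mathrm{III}\simeq y\Big(\frac{V_1-V_0}{V_0V_1}-\frac{2c}{V_0}\Big)-\frac{4c\omega}v-\tau_j^2.$$

The coefficient of $y$ equals $(c_0-c)/v+o(\tau^{1/2})=-\frac12+o(\tau^{1/2})$, and $y=O(\tau^{3/2})$. So the terms in $y$ and in $\tau_j^2$ cancel in $\mathrm I+\mathrm{II}+\mathrm{III}$. Since $v=2(c-c_0)$, what remains is

$$2\ell_j\simeq c_j-c+\frac v2-\frac{2\omega(c-c_0)}v=\omega-\omega=0.$$

This proves (C.2). ∎

**Proof of Proposition C.2.** Fix a block and drop its index. Put $L=\log^2n$ and $\varpi=Cl\tau L^3$. The upper bounds on $k$ imply $\varpi^2=O(\tau n^{-1/20})$.

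In each case, we write the law $P$ of the block as $\Lambda\,dP_0$, where $Z$ is standard normal under $P_0$. We exhibit variables $\Gamma$ and $\zeta^0$, and an event $\mathcal A$ whose complement has probability $O(n^{-p})$ for every $p$ under both laws, such that on $\mathcal A$

$$|\Gamma|\le\varpi,\qquad|\Lambda-1-\Gamma|\le C\varpi^2,\qquad|\zeta^0|\le L\tau,\qquad|\zeta-\zeta^0|\le\varpi\tau.\tag{C.6}$$

We also verify that $\|E_0[\Gamma\mid Z]\|_2=o(\tau)$, and that $(Z,\zeta^0)$ satisfies (C3) and (C4) under $P_0$.

*The diffusion.* Given $B$, the variable $Z$ is $N(0,e^V)$, where $e^V=(n/l)\int_0^{l/n}e^{\beta B_s}ds$. Let $Z$ be independent of $B$ under $P_0$. Take

$$\Gamma=\tfrac12VH_2(Z),\qquad\zeta^0=\zeta,\qquad\mathcal A=\{|Z|\le L,\ \max|\beta B|\le L\tau\},$$

with the maximum taken over the block. Expanding the normal density gives (C.6). Jensen's inequality gives $0\le EV\le\log Ee^V=O(\tau^2)$, which bounds $E_0[\Gamma\mid Z]$. Conditions (C3) and (C4) hold with $c_0=0$.

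*GARCH with singled-out returns.* Here $Z=\varepsilon_1$. Take $P_0=P$, $\Gamma=0$, $\zeta^0=\zeta$ and $\mathcal A=\{|\zeta|\le L\tau\}$, and use Bernstein's inequality. By (2.3), condition (C3) holds with $c_0=\gamma_2/(2\sqrt n)=o(\tau)$. Condition (C4) holds because $\zeta$ is a sum of $k_j\to\infty$ i.i.d. terms, only one of which depends on $Z$.

*GARCH with aggregated returns.* Put

$$\chi_i=n^{-1/2}\sum_{i'\le i}g(\varepsilon_{i'}),\qquad y_i=e^{\chi_{i-1}/2}\varepsilon_i,\qquad\chi_i^0=n^{-1/2}\sum_{i'\le i}g(y_{i'}).$$

Then $Z=k_j^{-1/2}\sum_iy_i$ and $\zeta=\chi_{k_j}$. Let the $y_i$ be i.i.d. standard normal under $P_0$, so that

$$\log\Lambda=-\frac12\sum_i\big(\chi_{i-1}+y_i^2(e^{-\chi_{i-1}}-1)\big).$$

Take

$$\Gamma=\frac12\sum_i\chi_{i-1}^0H_2(y_i),\qquad\zeta^0=\chi^0_{k_j},\qquad\mathcal A=\{|y_i|\le L,\ |\chi_i^0|\le L\tau\ \text{for all }i\}.$$

On $\mathcal A$, Assumption 2.1 and induction over $i$ give $|\chi_i-\chi_i^0|\le C\sqrt k\,\tau^2L^3$. This implies (C.6). The same estimate shows that $\mathcal A$ contains the event $\{|\varepsilon_i|\le L/2,\ |\chi_i|\le L\tau/2\text{ for all }i\}$. Bernstein's inequality thus bounds the probability of $\mathcal A^c$ under both laws.

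Suppose that $F$ depends on $d$ of the $y_i$ and has no Wiener chaos component of order below $q$. The projection of $Z$ onto the span of these $y_i$ has norm $\sqrt{d/k_j}$. Mehler's formula therefore gives

$$\|E_0[F\mid Z]\|_2\le(d/k_j)^{q/2}\|F\|_2.\tag{C.7}$$

Apply this with $d=2$ and $q=4$ to each of the $O(k^2)$ terms $g(y_{i'})H_2(y_i)$ in $\Gamma$. We obtain $\|E_0[\Gamma\mid Z]\|_2=O(n^{-1/2})=o(\tau)$.

Condition (C3) follows from (2.3) and $\rho_n\to0$, again with $c_0=\gamma_2/(2\sqrt n)$.

For (C4), expand $(\zeta^0/\tau_j)^p$ into products $g(y_{i_1})\cdots g(y_{i_p})$, each with weight $O(k^{-p/2})$. There are $O(k^{(p+d_1)/2})$ products in which exactly $d_1$ indices occur once. After centering, such a product has no chaos component of order below $2\max(d_1,1)$, because $g$ is even and centered. By (C.7), these products change the conditional moment by

$$O\big(k^{d_1/2-\max(d_1,1)}\big)=O(k^{-1/2})$$

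in $L^2$. The unconditional moments converge to those of $\varepsilon_1$, so (C4) holds.

*The admissible array.* In all three cases, let $\tilde P$ have the $P_0$-density

$$1+\Gamma\mathbf 1_{\mathcal A}-E_0[\Gamma\mathbf 1_{\mathcal A}\mid Z],$$

and put $\tilde\zeta=\zeta\mathbf 1_{\mathcal A}$. This density lies within $2\varpi$ of one, and $Z$ is exactly standard normal under $\tilde P$.

By (C.6), the Hellinger distance between the law of $(Z,\zeta)$ under $P$ and that of $(Z,\tilde\zeta)$ under $\tilde P$ is

$$O\big(\varpi^2+\|E_0[\Gamma\mid Z]\|_2+n^{-1}\big)=o(\tau).$$

Condition (C1) follows from (C.6) and Rosenthal's inequality for $\zeta^0$. Under $P$ we have $E\zeta=0$ and $E\zeta^2=\tau_j^2$. By the Cauchy–Schwarz inequality, a Hellinger distance $o(\tau)$ changes the $p$th moment by $o(\tau^{p+1})$, which gives (C2).

Finally, (C.6) shows that, for $p\le4$,

$$\big\|\tilde E[\tilde\zeta^p\mid Z]-E_0[(\zeta^0)^p\mid Z]\big\|_2=O(\varpi L^p\tau^p)=o(\tau^{p+1/2}).$$

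Hence (C3) and (C4) carry over to $(Z,\tilde\zeta)$ under $\tilde P$. ∎
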